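\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Environment-assisted quantum transport in an infinite network with power-law couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In small disordered networks, increasing dephasing first enhances and then suppresses the transport of an excitation. This peak, the signature of environment-assisted quantum transport (ENAQT), has been observed in ten trapped ions whose couplings decay with distance as $r^{-\alpha}$. Here we determine its fate at large distances. For the infinite chain with Markovian dephasing we prove a scaling limit, with a formula for the transport coefficient, for every $\alpha>0$, every dephasing rate $\gamma>0$ and every bounded ergodic static disorder. No classical rate equation is assumed. For $\alpha<1$ the excitation spreads with L\'evy index $1/(2-\alpha)$, and the coefficient grows without bound with $\gamma$. For $1\le\alpha\le3/2$, which includes the experimental value, the coefficient strictly decreases with $\gamma$ at any disorder strength. For $\alpha>3/2$ transport is diffusive, and we prove that at strong disorder the diffusion constant vanishes in the limits of both weak and strong noise. The value $\alpha=3/2$ is thus the sharp threshold above which an ENAQT peak can survive at large distances.
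\end{abstract}
\maketitle

\emph{Introduction.---}
Static disorder can trap an excitation by Anderson localization. Dephasing releases it, while very strong dephasing freezes it again through the quantum Zeno effect. Transport is then best at an intermediate noise level~\cite{Plenio,Rebentrost}. Following a proposal by Trautmann and Hauke~\cite{Trautmann}, Maier \emph{et al.}~\cite{Maier} observed this sequence in ten ions with couplings $J/r^\alpha$, $\alpha=1.22$, and found the optimum near $\gamma=J$. Calculations for short chains with power-law couplings show the same behaviour~\cite{Zerah,Lawrence}. Whether it persists as the network grows is a separate question.

For nearest-neighbour hopping the peak does persist~\cite{Moix}. Fr\"ohlich and Schenker~\cite{FS} proved that Lindblad noise gives a finite, positive diffusion constant, which vanishes with the noise strength if the noiseless system is localized. For power-law hopping, the large-scale results that we know of concern chains without disorder. Catalano \emph{et al.}~\cite{Catalano} derived a classical master equation at strong dephasing and found L\'evy flights of index $2\alpha-1$ for $1/2<\alpha<3/2$. They left the weak-dephasing regime open. The change from superdiffusion to diffusion at $\alpha=3/2$ also appears in spin hydrodynamics~\cite{Schuckert} and in boundary-driven chains~\cite{Sarkar,Dhawan}, simulated with up to $10^4$ sites~\cite{Sarkar2}. Scaling limits are known for classical long-jump processes in random media, under assumptions on their jump rates~\cite{KPZ,CCKW,CGW,BD}.

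In this work we treat disorder, power-law hopping and dephasing together, at arbitrary relative strengths. We obtain the large-distance limit of the full quantum dynamics for all $\alpha>0$ and determine how it depends on $\gamma$. The results are analytical, and their proofs are given in the Supplementary Material.

\emph{Model.---}
We extend the single-excitation model of Ref.~\cite{Maier} to the sites $x\in\mathbb Z$ and set $\hbar=1$. The Hamiltonian is $H=T+V$, with hopping
\begin{equation}
\la x|T|y\ra=T(x-y),\qquad T(y)=J|y|^{-\alpha}\ \ (y\ne0),\qquad T(0)=0,
\end{equation}
and $J>0$. For $\alpha\le1$ the operator $T$ is unbounded and is defined through its dispersion relation $\epsilon(k)=2J\sum_{y\ge1}y^{-\alpha}\cos ky$.

The on-site energies $V_x$ form a bounded, stationary, ergodic sequence. That is, $V_x=V(\tau^x\omega)$, where $\tau$ is an invertible ergodic shift on a probability space $\Omega$ with expectation $\E$. Subtracting a constant, we take $\E V=0$ and write $\sigma^2=\E V^2$. This class contains quasiperiodic potentials as well as the independent uniform energies $V_x=2B_x$ of the experiment.

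White noise gives the Haken--Strobl equation~\cite{HS}
\begin{equation}\label{eq:master}
\dot\rho=-i[H,\rho]-\gamma(\rho-\operatorname{diag}\rho),\qquad \rho(0)=|0\ra\la0|.
\end{equation}
For each disorder realization we consider the populations $p_x(t)=\la x|\rho(t)|x\ra$ and their characteristic function $\varphi(q,t)=\sum_xe^{iqx}p_x(t)$.

\emph{Markovian dephasing at large distances.---}
Define the index
\begin{equation}
\beta=\begin{cases}1/(2-\alpha),&0<\alpha\le1,\\ 2\alpha-1,&1\le\alpha\le3/2,\\ 2,&\alpha\ge3/2.\end{cases}
\end{equation}
Let $\Lambda(q)=|q|^\beta$, except at $\alpha=3/2$, where $\Lambda(q)=q^2\ln(1/|q|)$.

\begin{theorem}\label{thm:main}
For every $\alpha>0$, $\gamma>0$ and every disorder as above, there is a nonrandom $\kappa(\gamma)\in(0,\infty)$ such that
\begin{equation}\label{eq:limit}
\lim_{q\to0}\ \sup_{t\ge0}\ \E\,\big|\varphi(q,t)-e^{-\kappa(\gamma)\Lambda(q)t}\big|^2=0 .
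\end{equation}
(i) For $0<\alpha<1$,
\begin{equation}\label{eq:k1}
\kappa(\gamma)=\frac{\beta\,[2J\,\Gamma(2-\alpha)\sin(\pi\alpha/2)]^{\beta}}{2\sin(\pi\beta/2)}\;\gamma^{1-\beta}.
\end{equation}
(ii) For $\alpha=1$,
\begin{equation}\label{eq:k2}
\kappa(\gamma)=J\int_0^\infty xe^{-x}\tanh(\pi Jx/\gamma)\,dx .
\end{equation}
(iii) For $1<\alpha\le3/2$,
\begin{equation}\label{eq:k3}
\kappa(\gamma)=c_\alpha J^2\int_0^\infty e^{-\gamma t}|g(t)|^2dt,\qquad g(t)=\E\sum_y\la0|e^{-itH}|y\ra ,
\end{equation}
where $c_\alpha=2\pi/[\Gamma(2\alpha)\sin(\pi\beta/2)]$ for $\alpha<3/2$ and $c_{3/2}=2$.

\noindent(iv) For $\alpha>3/2$, $\kappa$ is the diffusion constant given by Eq.~\eqref{eq:D}. It is continuous in $\gamma$ and obeys
\begin{equation}\label{eq:k4}
\frac{2J^2\zeta(2\alpha-2)\,\gamma}{\gamma^2+4\|H\|^2}\le\kappa(\gamma)\le\frac{2J^2\zeta(2\alpha-2)}{\gamma}.
\end{equation}
\end{theorem}

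The disorder average in Eq.~\eqref{eq:limit} is taken after squaring, so the limit describes typical individual samples. The rescaled position follows a symmetric stable law of index $\beta$, which is Gaussian for $\beta=2$. The coefficient is strictly increasing in $\gamma$ in case (i). It is strictly decreasing in cases (ii) and (iii), because the integrands are. Only case (iv) can have a peak, and at strong disorder it does.

\begin{theorem}\label{thm:peak}
Let $\alpha>3/2$, and let the bounded energies $V_x$ be independent and identically distributed with a density at most $\varrho$. Suppose that for some $s$ with $\frac12+\frac3{4\alpha}<s<1$,
\begin{equation}\label{eq:strong}
\theta:=\frac{2\zeta(\alpha s)\,(2\varrho J)^s}{1-s}<1 .
\end{equation}
Then there is a constant $C$ such that, for $0<\gamma\le J$,
\begin{equation}
\kappa(\gamma)\le C\gamma^{\vartheta},\qquad \vartheta=\min\{s,\ 4s-2-3/\alpha\}>0 .
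\end{equation}
In particular, $\kappa$ vanishes as $\gamma\to0$ and as $\gamma\to\infty$, and attains its maximum at a finite, nonzero rate.
\end{theorem}

For uniform disorder $\varrho=1/(4B_{\max})$. Condition~\eqref{eq:strong} therefore holds for every $\alpha>3/2$ once $B_{\max}/J$ is large enough.

\emph{Transport efficiency.---}
The efficiency measured in Ref.~\cite{Maier} is the time-integrated population of a target ion. As its large-distance counterpart we take all sites at distance $N$ or more as the target, and let the observation time grow with $N$:
\begin{equation}
\eta_N(\gamma)=\frac1{t_{\max}}\int_0^{t_{\max}}\sum_{|x|\ge N}p_x(t)\,dt,\qquad t_{\max}=\frac{t_0}{\Lambda(1/N)} .
\end{equation}
Here $t_0>0$ is fixed and does not depend on $\gamma$.

\begin{corollary}
For each $\gamma>0$, $\eta_N(\gamma)$ converges in mean to $F_\beta(\kappa(\gamma)t_0)$ as $N\to\infty$, where $F_\beta$ is a strictly increasing function that depends only on $\beta$. If $1<\alpha\le3/2$, then for every $\gamma_0>0$ and all sufficiently large $N$,
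\begin{equation}\label{eq:drift}
\sup_{\gamma\ge\gamma_0}\E\,\eta_N(\gamma)<\E\,\eta_N(\gamma_0/2).
\end{equation}
\end{corollary}

At the experimental exponent, the optimal dephasing rate therefore tends to zero as the target recedes. The optimum near $\gamma=J$ is a property of short distances.

Noise can nevertheless be indispensable in this regime. For $\alpha>1$ and sufficiently strong independent disorder with bounded density, $H$ has pure point spectrum~\cite{AM}, so that $\eta_N(0)\to0$. Yet for $1<\alpha\le3/2$ and $\sigma>0$ we show that
\begin{equation}\label{eq:floor}
\kappa(\gamma)\ge\frac{c_\alpha J^2}{\sqrt8\,\sigma}\qquad\text{for all }0<\gamma\le\sqrt2\,\sigma .
\end{equation}
The large-distance efficiency thus jumps at $\gamma=0$. Arbitrarily weak noise switches transport on, and any further noise reduces it.

\emph{Coherent dynamics and the rate equation.---}
The three regimes have simple interpretations. For $1<\alpha\le3/2$, transport is carried by rare long jumps between distant, uncorrelated regions. The function $g(t)$ is the Fourier transform of the disorder-averaged absorption line at zero momentum. Equation~\eqref{eq:k3} is then a F\"orster-type overlap~\cite{Forster} of this line with itself, and Lorentzian broadening can only reduce such an overlap. Local bottlenecks, which dephasing would help to cross, are bypassed. Without disorder $|g|=1$, and the strong-dephasing coefficient of Ref.~\cite{Catalano} turns out to be exact at every $\gamma$ for $1<\alpha<3/2$.

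For $\alpha<1$, transport is carried by coherent long-wavelength modes whose energy and group velocity diverge. Bounded disorder does not affect them at leading order, and each dephasing event populates them anew. This is why the coefficient grows with $\gamma$. Adiabatic elimination of the coherences fails here at large distances, however large the fixed rate $\gamma$ is. For $1/2<\alpha<1$ it predicts the index $2\alpha-1$, whereas the true index $1/(2-\alpha)$ is strictly larger.

\emph{Crossover from superdiffusive to diffusive transport.---}
By Theorem~\ref{thm:main}, the typical width of the wave packet grows as $t^{1/\beta}$, or as $\sqrt{t\ln t}$ at $\alpha=3/2$. Since $\beta\le2$, the asymptotic spreading is never subdiffusive. The exponent $0.44\pm0.02$ fitted in Ref.~\cite{Maier} at strong dephasing therefore cannot be an asymptotic exponent of Eq.~\eqref{eq:master}. At $\alpha=1.22$ the asymptotic value is $1/1.44\approx0.69$, for every dephasing rate and disorder strength.

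\emph{Conclusion.---}
We have determined the large-distance transport of a disordered, dephased chain for all power-law couplings. More noise always helps for $\alpha<1$ and always hinders for $1\le\alpha\le3/2$. For $\alpha>3/2$ and strong disorder, it helps when weak and hinders when strong. All three ranges of $\alpha$ are accessible to trapped ions.

Our statements concern one excitation and white noise in the limit of large distances. We have not estimated the chain length at which this limit sets in, nor shown that the maximum in Theorem~\ref{thm:peak} is unique. These questions remain open, as does the extension to the non-Markovian noise also studied in Ref.~\cite{Maier}.

\section{Supplementary Material}

We first reduce Theorem~\ref{thm:main} to a variational problem and solve it in each range of $\alpha$. We then prove Theorem~\ref{thm:peak} and the Corollary. The space of covariant matrices is the setting of Ref.~\cite{FS}, and the variational description of a diffusion constant is standard for reversible random walks~\cite{KV}. Scalar products are antilinear in the first argument, $\la y\ra=1+|y|$, and $o(\cdot)$ refers to $q\to0$.

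\subsection{Reduction to a variational problem}

Let $\mathcal H$ be the Hilbert space of random matrices that are covariant, $a(x+1,y+1;\omega)=a(x,y;\tau\omega)$, with norm
\[
\|a\|^2=\E\sum_y|a(0,y)|^2=\E\sum_x|a(x,0)|^2 .
\]
Such a matrix is determined by its row $a(0,\cdot)$, so $\mathcal H=\ell^2(\mathbb Z)\otimes L^2(\Omega)$. We identify a diagonal matrix with its entry $u=a(0,0)\in L^2(\Omega)$. The orthogonal projection onto diagonal matrices is $P$, and $1$ is the identity matrix.

Let $X$ be the position operator and $H_q=e^{-iqX}He^{iqX}$. The two forms of the norm show that
\[
e^{itL_q}a=e^{itH_q}\,a\,e^{-itH}
\]
defines a unitary group on $\mathcal H$. Its generator is $L_q=L_q^0+\cV$. Here $L^0_q$ is the generator without disorder, and $\cV a=Va-aV$ is bounded, self-adjoint and zero on diagonal matrices. Write the Heisenberg evolution of $e^{iqX}$ under Eq.~\eqref{eq:master} as $e^{iqX}a(t)$. Comparing the Dyson series in $\gamma P$ gives
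\begin{equation}\label{eq:fibre}
\varphi(q,t)=Pe^{t\cG_q}1,\qquad \cG_q=iL_q-\gamma(1-P),
\end{equation}
and $e^{t\cG_q}$ is a contraction.

We also use the Fourier representation $\hat a(k)=\sum_ye^{iky}a(0,y)$, with measure $dk/2\pi$. Write the shift on $L^2(\Omega)$ as $u\circ\tau=e^{ip}u$, and let $\mu_u(dp)$ be the spectral measure of $p\in(-\pi,\pi]$ in the vector $u$. By ergodicity, the component of $u$ at $p=0$ is $\E u$. Diagonal matrices are those independent of $k$, and nonrandom matrices are functions $f(k)$ located at $p=0$. Direct substitution gives
\begin{equation}\label{eq:fourier}
L_q^0=\Delta_{p+q}(k),\qquad \Delta_q(k):=\epsilon(k+q)-\epsilon(k),\qquad
\cV f=[f(k)-f(k+p)]\,V .
\end{equation}

Set $R=(\gamma-iL_q)^{-1}$ and $B=\gamma R-1$. On $L^2(\Omega)$ define $K_q=\gamma PRP$. Explicitly,
\begin{equation}\label{eq:K}
K_qu=\sum_ye^{iqy}K(0,y)\,u\circ\tau^y,\qquad
K(x,y)=\gamma\int_0^\infty e^{-\gamma t}|\la y|e^{-itH}|x\ra|^2dt .
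\end{equation}
Since $H$ is real, $K(x,y)=K(y,x)$, and so $K_q$ is self-adjoint. Taking the real part of $1-\gamma R$ therefore yields
\begin{equation}\label{eq:form}
\cE_q(u):=\la u,(1-K_q)u\ra=\Big\la u,\frac{L_q^2}{\gamma^2+L_q^2}\,u\Big\ra=\|Bu\|^2 .
\end{equation}
Let $\lambda(q)=\inf\{\cE_q(u):\E u=1\}$.

\begin{lemma}\label{lem:red}
Suppose that $0<\lambda(q)\to0$, and that there are $u_q\to1$ in $L^2(\Omega)$ with $\E u_q=1$ and $\cE_q(u_q)/\lambda(q)\to1$. Then $\sup_{t\ge0}\|\varphi(q,t)-e^{-\gamma\lambda(q)t}\|\to0$. This remains true if $\gamma$ depends on $q$.
\end{lemma}

\begin{proof}
Let $u$ minimize $\lambda\|u\|^2+\cE_q(u)$ subject to $\E u=1$, and let $\mu$ be the minimum value. The Euler--Lagrange equation is $(\lambda+1-K_q)u=\mu1$. Comparison with $u_q$ gives
\[
2\lambda\le\lambda\|u\|^2+\lambda\le\mu\le(2+o(1))\lambda .
\]
Hence $\mu/\lambda\to2$ and $\|u-1\|^2=\|u\|^2-1\to0$.

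Put $a=\gamma Ru=u+Bu$. Since $\|Bu\|^2\le\mu$, we have $a\to1$. Moreover $\cG_qa=-\gamma(1-K_q)u$, so
\[
(\cG_q+\gamma\lambda)a=\gamma\lambda\,[\,u+a-(\mu/\lambda)1\,]=o(\gamma\lambda).
\]
Duhamel's formula and contractivity give
\[
\|e^{t\cG_q}1-e^{-\gamma\lambda t}1\|\le2\|a-1\|+\frac{\|(\cG_q+\gamma\lambda)a\|}{\gamma\lambda}\to0
\]
uniformly in $t$. Now apply $P$.
\end{proof}

To prove Theorem~\ref{thm:main}, it suffices to find such $u_q$ and to show that $\gamma\lambda(q)/\Lambda(q)\to\kappa$. For $\alpha\le3/2$ we will show that $u_q=1$ works.

\subsection{Transport coefficient for $\alpha\le1$}

Let $R^0$ and $B^0$ denote $R$ and $B$ without disorder. For diagonal $u$,
\[
B^0u=m_{p+q}(k)\,u,\qquad m_q=\frac{i\Delta_q}{\gamma-i\Delta_q}.
\]
We first evaluate $\|m_q\|$ and then show that disorder does not change the result.

For $\alpha<1$, the expansion of the polylogarithm~\cite{DLMF} shows that $\epsilon(k)-2J\Gamma(1-\alpha)\sin(\pi\alpha/2)|k|^{\alpha-1}$ is analytic for $|k|<2\pi$. For $\alpha=1$, $\epsilon(k)=-2J\ln|2\sin(k/2)|$. In both cases $\epsilon$ diverges at $k=0$, is smooth elsewhere on the circle, and satisfies $|\epsilon'(k)|\le C|k|^{\alpha-2}$. The mean value theorem for $|k|>2|q|$, together with $|m_q|\le1$, gives
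\[
|m_q(k)|^2\le C\min\{1,q^2|k|^{2\alpha-4}\},\qquad |k|\le\pi .
\]
After the substitution $k=|q|^\beta r$ this bound becomes $C\min\{1,|r|^{2\alpha-4}\}$, so dominated convergence applies.

For $\alpha<1$ we have $|\Delta_q|\to c|r|^{-1/\beta}$ with $c=2J\Gamma(2-\alpha)\sin(\pi\alpha/2)$. Thus
\[
\frac{\gamma\|m_q\|^2}{|q|^\beta}\to\gamma\int\frac{dr}{2\pi}\frac{c^2}{c^2+\gamma^2|r|^{2/\beta}}
=\frac{\beta c^\beta\gamma^{1-\beta}}{2\sin(\pi\beta/2)},
\]
which is Eq.~\eqref{eq:k1}.

For $\alpha=1$ and $k=qr$ we have $\Delta_q\to-2Jz$ with $z=\ln|1+1/r|$. The two branches of this map together give $|dr|=\cosh z\,dz/\sinh^2z$. An integration by parts yields
\[
\int\frac{dr}{2\pi}(1-\cos2Jtz)=\frac{2Jt}{\pi}\int_0^\infty\frac{\sin 2Jtz}{\sinh z}\,dz=Jt\tanh(\pi Jt).
\]
Combined with $|m_q|^2=\gamma\int_0^\infty e^{-\gamma t}(1-\cos\Delta_qt)\,dt$, this shows that $\gamma\|m_q\|^2/|q|$ tends to Eq.~\eqref{eq:k2}.

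In both cases the probability density proportional to $|m_q(k)|^2$ concentrates at $k=0$.

\begin{lemma}\label{lem:off}
Let $f=f_q(k)$ satisfy $|f|\le C|m_q|$ pointwise. Then

(a) $\|R^0\cV f\|=\|R^{0\dagger}\cV f\|=o(\|m_q\|)$;

(b) $|\la\cV f,B^0u\ra|\le o(\|m_q\|)\,\|B^0u\|$, uniformly in $u\in L^2(\Omega)$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:fourier}, the square of either norm in (a) is at most
\[
2\int\mu_V(dp)\int\frac{dk}{2\pi}|f(k)|^2
\left[\frac1{\gamma^2+(\epsilon(k+p+q)-\epsilon(k))^2}+\frac1{\gamma^2+(\epsilon(k+q)-\epsilon(k-p))^2}\right].
\]
The bracket is bounded. For each $p\ne0$ it tends to zero as $(k,q)\to(0,0)$. Since $\mu_V(\{0\})=|\E V|^2=0$, concentration at $k=0$ and dominated convergence prove (a).

For (b), the Cauchy--Schwarz inequality gives
\[
|\la\cV f,B^0u\ra|^2\le\|B^0u\|^2\int\mu_V(dp)\,
\frac{|\la f-f(\cdot+p),m_{p+q}\ra|^2}{\|m_{p+q}\|^2},
\]
where the ratio is set to zero if $m_{p+q}=0$. For $p\neq0$, $m_{p+q}\to m_p\ne0$ in $L^2(dk)$. The functions $f/\|m_q\|$ and their translates tend weakly to zero, because they are bounded in $L^2(dk)$ and concentrate at a point. Dominated convergence proves (b).
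\end{proof}

Since $\cV u=0$ for diagonal $u$, the resolvent identity gives
\begin{equation}\label{eq:res}
Bu=B^0u+iR\cV B^0u=B^0u+iR^0\cV Bu .
\end{equation}
In particular $\|B^0u\|\le(1+\|\cV\|/\gamma)\|Bu\|$. Taking $u=1$ and using Lemma~\ref{lem:off}(a),
\[
B1-m_q=i(1+iR\cV)R^0\cV m_q=o(\|m_q\|).
\]
Hence $\cE_q(1)=(1+o(1))\|m_q\|^2$.

For the matching lower bound, let $\E u=1$ and $f=R^{0\dagger}m_q$, so that $|f|\le|m_q|/\gamma$. As $m_q$ is located at $p=0$, we have $\la m_q,B^0u\ra=\|m_q\|^2$. Using the second form of Eq.~\eqref{eq:res} twice,
\[
\la m_q,Bu\ra=\|m_q\|^2+i\la\cV f,B^0u\ra-\la R^{0\dagger}\cV f,\cV Bu\ra .
\]
By Lemma~\ref{lem:off} the last two terms are $o(\|m_q\|)\|Bu\|$, uniformly in $u$. Therefore $\|Bu\|\ge(1-o(1))\|m_q\|$. It follows that $\lambda(q)\sim\cE_q(1)\sim\|m_q\|^2$, and Lemma~\ref{lem:red} proves (i) and (ii).

\subsection{Transport coefficient for $1<\alpha\le3/2$}

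For all $\alpha>1$ the hopping is summable. Thus $L_q$ is bounded and $L_q\to L_0$ in norm. The operator $A=(\gamma^2+L_0^2)^{-1}$ is bounded below by a positive constant, so Eq.~\eqref{eq:form} gives, uniformly in $u$,
\begin{equation}\label{eq:A}
\cE_q(u)=(1+o(1))\la\Psi,A\Psi\ra,\qquad \Psi=L_qu .
\end{equation}
The row of $\Psi$ is
\[
\Psi(y)=T(y)\,(e^{iqy}u\circ\tau^y-u).
\]
Write $j_q=L_q1$ and $e_q=j_q/\|j_q\|$. For $1<\alpha\le3/2$,
\begin{equation}\label{eq:j}
\|j_q\|^2=4J^2\sum_{y\ge1}\frac{1-\cos qy}{y^{2\alpha}}\sim c_\alpha J^2\Lambda(q).
\end{equation}
For $\alpha<3/2$ this follows from a Riemann sum and $\int_0^\infty(1-\cos r)r^{-1-\beta}dr=\pi/[2\Gamma(1+\beta)\sin(\pi\beta/2)]$. For $\alpha=3/2$ it follows by splitting the sum at $y=1/|q|$.

We need one regularity estimate. The map $Uu=e^{iq}u\circ\tau$ is unitary, and $\Psi(y)=T(y)(U^y-1)u$. Telescoping gives $\|(U^y-1)u\|\le|y|\,\|(U-1)u\|$. Since $|T(y)-T(y-1)|\le C\la y\ra^{-\alpha-1}$, we obtain
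\begin{equation}\label{eq:smooth}
\|\Psi(y)-\Psi(y-1)\|_{L^2(\Omega)}\le C\la y\ra^{-\alpha}\|\Psi(1)\|_{L^2(\Omega)} .
\end{equation}
Apply this to $u=1$, and note that $j_q(y)=O(q)$ for fixed $y$ while $|q|/\|j_q\|\to0$. This gives
\begin{equation}\label{eq:flat}
\|e_q-e_q(\cdot-1)\|\to0,\qquad \sum_y\la y\ra^{-\alpha}|e_q(y)|\to0 .
\end{equation}

For bounded $f_1,f_2$, let $f_1e_qf_2\in\mathcal H$ be the matrix with row $f_1\,e_q(y)\,f_2\circ\tau^y$. The next lemma says that the environments at the two ends of a long jump are averaged independently.

\begin{lemma}\label{lem:avg}
Uniformly in $\Psi=L_qu$, $u\in L^2(\Omega)$,
\[
\la f_1e_qf_2,\Psi\ra=\overline{\E f_1\,\E f_2}\,\la e_q,\Psi\ra+o(1)\|\Psi\| .
\]
\end{lemma}

\begin{proof}
Denote the left side by $b(f_1,f_2)$. It obeys $|b(f_1,f_2)|\le\|f_1\|_\infty\|f_2\|_{L^2}\|\Psi\|$. If $f_2=\xi\circ\tau-\xi$ with bounded $\xi$, summation by parts in $y$ gives
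\[
|b(f_1,f_2)|\le\|f_1\|_\infty\|\xi\|_\infty\Big[\|e_q-e_q(\cdot-1)\|\,\|\Psi\|+\sum_y|e_q(y)|\,\|\Psi(y)-\Psi(y-1)\|_{L^2(\Omega)}\Big].
\]
By Eqs.~\eqref{eq:smooth} and \eqref{eq:flat} this is $o(1)\|\Psi\|$. By ergodicity, functions of the form $\xi\circ\tau-\xi$ are dense among the mean-zero functions in $L^2(\Omega)$. Hence, for any bounded $f_2$,
\[
b(f_1,f_2)=\overline{\E f_2}\,b(f_1,1)+o(1)\|\Psi\| .
\]
Next, $\Psi(-y)\circ\tau^y=-e^{-iqy}\Psi(y)$ and $e_q(-y)=-e^{-iqy}e_q(y)$. Replacing $y$ by $-y$ and using stationarity, we find $b(f_1,1)=b(1,f_1)$. Applying the previous display to $b(1,f_1)$ completes the proof.
\end{proof}

Define the bounded self-adjoint operator
\[
hf=\sum_xT(x)\,f\circ\tau^x+Vf
\]
on $L^2(\Omega)$. It maps bounded functions to bounded functions. The matrix $Hf_1e_qf_2-(hf_1)e_qf_2$ has the row
\[
\sum_xT(x)\,f_1\circ\tau^x\,[e_q(y-x)-e_q(y)]\,f_2\circ\tau^y .
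\]
Its norm tends to zero by Eq.~\eqref{eq:flat} and the summability of $T$. Multiplication by $H$ from the right is treated in the same way, so
\[
L_0(f_1e_qf_2)=(hf_1)e_qf_2-f_1e_q(hf_2)+o(1).
\]
On these vectors $L_0$ thus acts asymptotically as $M=h\otimes1-1\otimes h$ acts on $f_1\otimes f_2$. By induction and Lemma~\ref{lem:avg}, every real polynomial $Q$ satisfies
\begin{equation}\label{eq:poly}
\la Q(L_0)e_q,\Psi\ra=\la1\otimes1,Q(M)\,1\otimes1\ra\,\la e_q,\Psi\ra+o(1)\|\Psi\| .
\end{equation}
Since $L_0$ and $M$ are bounded, uniform approximation extends this to all real continuous functions $Q$. In particular,
\begin{equation}\label{eq:key}
\la Ae_q,\Psi\ra=A_*\la e_q,\Psi\ra+o(1)\|\Psi\|,\qquad
A_*=\iint\frac{\nu(dE)\,\nu(dE')}{\gamma^2+(E-E')^2},
\end{equation}
where $\nu$ is the spectral measure of $h$ in the vector $1$.

Taking $\Psi=j_q$ gives $\la e_q,Ae_q\ra\to A_*$, and so $\cE_q(1)\sim A_*\|j_q\|^2$. For any $u$ with $\E u=1$ we have $\E\Psi(y)=j_q(y)$, and hence $\la e_q,\Psi\ra=\|j_q\|$. Equation~\eqref{eq:key} and the Cauchy--Schwarz inequality for the form $A$ then give
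\[
A_*\|j_q\|\le\big(A_*^{1/2}+o(1)\big)\la\Psi,A\Psi\ra^{1/2}.
\]
Thus $\lambda(q)\sim\cE_q(1)\sim A_*\|j_q\|^2$, and Lemma~\ref{lem:red} applies with $\kappa=c_\alpha J^2\gamma A_*$.

Finally, $h^n1=\sum_y\la0|H^n|y\ra$, so $g(t)=\int e^{-iEt}\nu(dE)$. It follows that $\gamma A_*=\int_0^\infty e^{-\gamma t}|g(t)|^2dt$, which proves (iii).

The variance of $\nu$ is $\|(h-\epsilon(0))1\|^2=\sigma^2$. Jensen's inequality therefore gives $\gamma A_*\ge\gamma/(\gamma^2+2\sigma^2)$. Evaluating this at $\gamma=\sqrt2\sigma$ and using the monotonicity of $\kappa$ proves Eq.~\eqref{eq:floor}.

\subsection{Diffusion constant for $\alpha>3/2$}

Now $j_q/q\to v$ in norm, where $v(y)=iyT(y)$ and $\|v\|^2=2J^2\zeta(2\alpha-2)$. Define
\begin{equation}\label{eq:D}
\kappa(\gamma)=\gamma\inf_{\xi\in L^2(\Omega)}\la v+L_0\xi,\,A\,(v+L_0\xi)\ra .
\end{equation}
Since $L_01=0$, we may restrict to $\E\xi=0$. The vector $v$ is nonrandom and $\E(L_0\xi)(y)=0$, so $v\perp L_0\xi$. Together with $\|L_0\|\le2\|H\|$, this gives the lower bound in Eq.~\eqref{eq:k4}. The choice $\xi=0$ gives the upper bound. By the spectral theorem, $\gamma\kappa$ is nondecreasing and $\kappa/\gamma$ is nonincreasing in $\gamma$. Hence $\kappa$ is continuous.

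For $u_q=1+q\xi$ we have $L_qu_q/q\to v+L_0\xi$. Letting $\xi$ run slowly enough through a minimizing sequence, Eq.~\eqref{eq:A} yields $u_q\to1$ with $\gamma\cE_q(u_q)/q^2\to\kappa$.

Conversely, choose $1+q\xi_q$ with $\E\xi_q=0$ and $\cE_q(1+q\xi_q)\le\lambda(q)+|q|^3$. By Eq.~\eqref{eq:A}, the vectors $\chi_q=L_q\xi_q$ are bounded. Let $\chi$ be a weak limit along a subsequence. Let $\Pi_q$ act, at each $p\ne0$, as the orthogonal projection onto $\Delta_{p+q}$ in $L^2(dk)$, and as zero at $p=0$. Equation~\eqref{eq:fourier} gives $\Pi_q\chi_q=\chi_q$.

For $p\ne0$ we have $\Delta_{p+q}\to\Delta_p\ne0$, so $\Pi_q\to\Pi_0$ strongly by dominated convergence. Hence $\Pi_0\chi=\chi$. Cutting off small $|p|$ shows that the range of $\Pi_0$ is the closure of $L_0L^2(\Omega)$. Weak lower semicontinuity of the form $A$ now gives $\liminf\gamma\lambda(q)/q^2\ge\kappa$. Lemma~\ref{lem:red} proves (iv).

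\subsection{Weak dephasing at strong disorder}

We prove Theorem~\ref{thm:peak} in units $J=1$. The assumption on $s$ implies $\alpha s>3/2$. Let $G=(H-E-i\gamma/2)^{-1}$. We have $\lambda(q)\le\cE_q(1)=\sum_y\E K(0,y)(1-\cos qy)$. Plancherel's theorem applied to Eq.~\eqref{eq:K} therefore gives
\begin{equation}\label{eq:green}
\kappa\le\frac\gamma2\sum_yy^2\,\E K(0,y)=\frac{\gamma^2}{4\pi}\int dE\sum_yy^2\,\E|G(0,y)|^2 .
\end{equation}
We will show that, uniformly in $E$ and $0<\gamma\le1$,
\begin{equation}\label{eq:two}
\E|G(0,y)|^2\le C\min\big\{\gamma^{s-2}|y|^{-\alpha s},\ \gamma^{2s-4}|y|^{-2\alpha s}\big\}.
\end{equation}
The first bound is the fractional-moment estimate of Aizenman and Molchanov~\cite{AM}. The second doubles the decay exponent, which is what allows us to reach $\alpha=3/2$. It suffices to prove both on finite intervals, with constants independent of the interval, since the resolvents converge strongly. By symmetry we take $y\ge1$.

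\emph{Path expansion.} Consider a minor of $G$ of size one or two, with row set $I$ and column set $I'$. Jacobi's identity expresses it as a complementary minor of $H-E-i\gamma/2$, divided by the full determinant. Each permutation in this complementary minor decomposes into disjoint self-avoiding paths $\pi$ from $I$ to $I'$, possibly of length zero, and cycles on the remaining sites. Summing over the cycles and applying Jacobi's identity again gives
\[
\det G(I,I')=\sum_\pi\pm\,T_\pi\det G|_\pi .
\]
Here $T_\pi$ is the product of the hopping amplitudes along the paths, and $G|_\pi$ is the restriction of $G$ to their vertices $x_1,\dots,x_n$.

Deleting these vertices one at a time, Cramer's rule gives $\det G|_\pi=\prod_l(V_{x_l}-z_l)^{-1}$, where $z_l$ does not depend on $V_{x_1},\dots,V_{x_l}$. For every complex $z$,
\[
\E|V_0-z|^{-s}\le C_s:=\frac{(2\varrho)^s}{1-s}.
\]
Integrating over $V_{x_1},V_{x_2},\dots$ in this order gives $\E|\det G|_\pi|^s\le C_s^n$.

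Let $w(y)$ be the sum of $C_s^{n+1}T_\pi^s$ over all walks $\pi$ from $0$ to $y$, where $n$ is now the number of steps. Note that $C_s\sum_xT(x)^s=\theta<1$, so $w(0)$ is finite. For $y\ne0$, some step has length at least $|y|/n$, and hence
\[
w(y)\le C_s^2\sum_{n\ge1}n\,(n/|y|)^{\alpha s}\theta^{n-1}\le C\la y\ra^{-\alpha s}.
\]
Using $|\sum_lz_l|^s\le\sum_l|z_l|^s$, we obtain $\E|G(0,y)|^s\le w(y)$. Together with $|G(0,y)|\le2/\gamma$, this proves the first bound in Eq.~\eqref{eq:two}.

For the minors
\[
d(x,x')=G(0,x)G(y,x')-G(0,x')G(y,x),\qquad x\le y/2<x',
\]
we have $|x|\le|x-y|$ and $|x'-y|\le|x'|$. Dropping the disjointness of the two paths therefore gives
\begin{equation}\label{eq:minor}
\E|d(x,x')|^s\le w(x)w(x'-y)+w(x')w(x-y)\le C\big(\la x\ra\la x'-y\ra\big)^{-\alpha s}.
\end{equation}

\emph{Second moment.} Let $\Theta$ be the projection onto the sites $x>y/2$. The $(0,y)$ entry of the identity $[\Theta,G]=G[H,\Theta]G$, together with the symmetry of $G$, gives
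\begin{equation}\label{eq:cut}
G(0,y)=-\sum_{x\le y/2<x'}T(x'-x)\,d(x,x').
\end{equation}
Every row of $G$ has norm at most $2/\gamma$, so Lagrange's identity gives $\sum_{x<x'}|d(x,x')|^2\le(2/\gamma)^4$. For any set $S$ of pairs occurring in Eq.~\eqref{eq:cut}, we thus have both
\[
\sum_S|d|\le C\gamma^{-2}|S|^{1/2}\qquad\text{and}\qquad\sum_S|d|\le C\gamma^{2s-2}\sum_S|d|^s .
\]
Multiplying these and using Eq.~\eqref{eq:minor},
\begin{equation}\label{eq:block}
\Big\|\sum_S|d|\Big\|_{L^2(\Omega)}\le C\gamma^{s-2}|S|^{3/4}\max_S\big(\la x\ra\la x'-y\ra\big)^{-\alpha s/2}.
\end{equation}

We split Eq.~\eqref{eq:cut} into two parts. For pairs with $x'-x\ge y/4$ we have $T(x'-x)\le Cy^{-\alpha}$. Group them into blocks with $2^n\le\la x\ra<2^{n+1}$ and $2^{n'}\le\la x'-y\ra<2^{n'+1}$, each containing at most $C2^{n+n'}$ pairs. By Eq.~\eqref{eq:block} and Minkowski's inequality, their contribution has $L^2$ norm at most
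\[
C\gamma^{s-2}y^{-\alpha}\sum_{n,n'\ge0}2^{(n+n')(3/4-\alpha s/2)} .
\]
For pairs with $x'-x<y/4$, both $x$ and $y-x'$ exceed $y/4$. Group them into blocks with $2^n\le x'-x<2^{n+1}$, each containing at most $C4^n$ pairs. Their contribution has $L^2$ norm at most
\[
C\gamma^{s-2}y^{-\alpha s}\sum_{n\ge0}2^{n(3/2-\alpha)} .
\]
Both series converge because $\alpha>\alpha s>3/2$. This proves the second bound in Eq.~\eqref{eq:two}.

\emph{Summation.} Consider first $|E|\ge\|H\|+1$, and put $G_q=e^{-iqX}Ge^{iqX}$. The resolvent identity $G_q-G=-G_qj_qG$ gives
\[
\E\sum_y|e^{iqy}-1|^2|G(0,y)|^2\le\frac{\|j_q\|^2}{(|E|-\|H\|)^{4}} .
\]
After dividing by $q^2$, Fatou's lemma shows that these energies contribute $O(\gamma^2)$ to Eq.~\eqref{eq:green}. For the remaining bounded range of energies, use Eq.~\eqref{eq:two} and split the sum at $\ell=\gamma^{-1/\alpha}$:
\[
\kappa\le C\Big[\gamma^2+\gamma^s\sum_{1\le y\le\ell}y^{2-\alpha s}+\gamma^{2s-2}\sum_{y>\ell}y^{2-2\alpha s}\Big].
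\]
The last term is $O(\gamma^{4s-2-3/\alpha})$. The middle term is $O(\gamma^{2s-3/\alpha})$ if $\alpha s<3$, $O(\gamma^s\ln(2/\gamma))$ if $\alpha s=3$, and $O(\gamma^s)$ if $\alpha s>3$. In each case it is $O(\gamma^\vartheta)$. The existence of a maximum follows from this bound, Eq.~\eqref{eq:k4} and continuity. This proves Theorem~\ref{thm:peak}.

\subsection{Limit of the transport efficiency}

Let $Z$ be a random variable with characteristic function $e^{-|k|^\beta}$, and fix $0<r\le1$. Since $\Lambda(k/N)/\Lambda(1/N)\to|k|^\beta$, Theorem~\ref{thm:main} gives
\[
\varphi(k/N,rt_{\max})\to e^{-\kappa t_0r|k|^\beta}\quad\text{in }L^2(\Omega).
\]
For smooth, compactly supported $f$, Fourier inversion and dominated convergence then show that $\sum_xf(x/N)p_x(rt_{\max})$ converges in mean to the expectation of $f((\kappa t_0r)^{1/\beta}Z)$. Bound the indicator of $(-1,1)$ above and below by such functions, and integrate over $r$. This gives $\eta_N\to F_\beta(\kappa t_0)$ in mean, with
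\[
F_\beta(z)=\int_0^1\operatorname{Prob}\big(|Z|\ge(zr)^{-1/\beta}\big)\,dr,\qquad F_\beta(0)=0 .
\]
The function $F_\beta$ is strictly increasing because $Z$ has a positive density.

For Eq.~\eqref{eq:drift}, let $1<\alpha\le3/2$, and take any sequence of distances $N\to\infty$ and rates $\gamma_N\to\gamma_\infty\in[\gamma_0,\infty]$. With $q=k/N$,
\[
\gamma_N^2(\gamma_N^2+L_q^2)^{-1}\to(1+L_0^2/\gamma_\infty^2)^{-1}
\]
in norm. The limit is a positive continuous function of $L_0$, so Eq.~\eqref{eq:poly} and the argument following it apply with this operator in place of $A$. They give $\lambda(q)\sim\cE_q(1)$ and $\gamma_N\lambda(q)/\Lambda(q)\to\kappa(\gamma_\infty)$, where $\kappa(\infty)=0$. Lemma~\ref{lem:red} allows varying rates, so $\E\eta_N(\gamma_N)\to F_\beta(\kappa(\gamma_\infty)t_0)$. By compactness of $[\gamma_0,\infty]$ and strict monotonicity of $\kappa$,
\[
\limsup_{N\to\infty}\sup_{\gamma\ge\gamma_0}\E\eta_N(\gamma)\le F_\beta(\kappa(\gamma_0)t_0)<F_\beta(\kappa(\gamma_0/2)t_0)=\lim_{N\to\infty}\E\eta_N(\gamma_0/2).
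\]
This proves the Corollary.

\end{document}
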